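# Chain crystals and self-binding of dipolar fermions in a multilayer geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of aligned dipolar fermions in $N$ parallel layers, for tilt angles $\theta$ below the magic angle. Exchange-only response theory predicts that closely spaced layers form long-wavelength stripes at strong coupling $U$, even for $\theta=0$, and that they collapse as $N\to\infty$ when $k_Fd<1.47$. We prove that the full Hamiltonian behaves differently. It is stable against collapse uniformly in $N$. For $\theta=0$, its strong-coupling limit is a triangular crystal of vertical chains for every $N$ and every spacing $d$. Density modulations away from the Bragg circles of this crystal have weight $O(U^{-1/2+\varepsilon})$, uniformly in $N$. An attraction-driven instability does occur at every nonzero tilt, as a self-binding of dipoles within the layers of a thick, dilute stack. Its critical spacing $k_Fd_c$ lies between two constant multiples of $1/\ln(1/\theta)$, and thus vanishes as $\theta\to0$.

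## I. Introduction

Polar molecules in a stack of two-dimensional layers repel each other within a layer and attract each other across layers [1]. This competition has been studied mainly through the linear response of the Fermi liquid, in the random phase [2], Hartree-Fock [3,4] and STLS [5] approximations.

Callegari, Parish and Marchetti [6] treated any number $N$ of layers in an exchange-only STLS scheme. They found an attraction-driven stripe phase whose wave vector decreases roughly as $N^{-1/2}$, and which turns into collapse for $N\to\infty$. Below a critical spacing $d_c$, defined at infinite coupling, this phase reaches down to perpendicular dipoles, with $k_Fd_c\simeq1.47$ for $N\to\infty$. As they point out, the scheme omits interlayer correlations.

These correlations are known to bind dipoles into chains [7,8]. For the classical bilayer, a comparison of several lattices favours two coinciding triangular crystals [9]. Simulations of bosons find crystals and self-bound states [10,11], and tilted dipoles in arrays of tubes can cluster [12]. To our knowledge, the strong-coupling ground state of the multilayer has not been determined in a controlled way.

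In this article we keep all correlations and prove bounds on the exact ground state. They show that at zero tilt the predicted stripes and collapse do not survive at strong coupling, for any $N$ or $d$. They also replace the boundary $k_Fd_c\simeq1.47$ at small tilt by
$$k_Fd_c\asymp\frac1{\ln(1/\theta)},$$
where $\asymp$ denotes upper and lower bounds up to constant factors.

The main step is an exact reduction of the stack to single layers with purely repulsive interactions. It uses an elementary form of reflection positivity [13] and a finite-$N$ version of the chain potential known from electrorheological fluids [14]. The single-layer problems are then solved by the recently proved universal optimality of the triangular lattice [15–17]. We also use the Ewald splitting and standard stability arguments [18].

Section II defines the model. Section III treats an arbitrary number of layers, first classically and then quantum mechanically. Section IV locates the instability for $N\to\infty$, and Sec. V discusses the scope of the results. Two geometric estimates are proved in the appendices.

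## II. Multilayer system and model

There are $N$ layers of zero width and spacing $d$, without tunnelling. Each holds identical fermions of mass $m$ at density $n$, with dipole moment $D$ along $\mathbf e=(\sin\theta,0,\cos\theta)$. As in Ref. [6], $k_F=\sqrt{4\pi n}$ and $U=mD^2k_F/\hbar^2$.

We measure lengths in units of $d$ and energies in units of $D^2/d^3$. Then $n=(k_Fd)^2/4\pi$ and
$$H=-\frac1{2\gamma}\sum_i\nabla_i^2+\sum_{i<i'}v(\mathbf X_i-\mathbf X_{i'}),\qquad v(\mathbf X)=-(\mathbf e\cdot\nabla)^2\frac1{|\mathbf X|},\tag{1}$$
where $\gamma=U/(k_Fd)$ and $\mathbf X=(\mathbf r,k)$ with $k$ an integer. For $k\ge1$ the in-plane Fourier transform is
$$\hat v(\mathbf q,k)=-2\pi q\,e^{-kq}(\cos\theta-i\sigma)^2,\qquad\sigma=\sin\theta\,q_x/q.\tag{2}$$

Within a layer, $v\ge\epsilon_\theta/r^3$ with $\epsilon_\theta=1-3\sin^2\theta$. We assume $0\le\theta<\theta_m=\arcsin(1/\sqrt3)$. For $\theta>\theta_m$ the zero-width model has no ground state, because an attraction $-1/r^3$ overwhelms the kinetic energy at short distances.

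We use a periodic square of side $L$ with $M=nL^2$ particles per layer, and take $L\to\infty$ first. All bounds apply to every ground state and every limit point. The ground-state energy per particle is $E$. Constants $C$ may change from line to line, but never depend on $N$, $L$ or $\gamma$.

### A. Pair sums and density modulations

Let $\rho_j$ be the periodic set of positions in layer $j$, and let $\psi_j(\mathbf q)=M^{-1}\sum_{\mathbf x}e^{-i\mathbf q\cdot\mathbf x}$, summed over one period. Define
$$(\rho_j,f\rho_l)=\frac1M\sum_{\mathbf x\in\rho_j\cap\text{box}}\ \sum_{\mathbf y\in\rho_l}f(\mathbf y-\mathbf x)=n\sum_{\mathbf q}\hat f\,\psi_j\psi_l^*.$$
Let $P_j[f]$ be the same real-space sum for $l=j$ without the terms $\mathbf y=\mathbf x$, and let $P[f]$ be its average over $j$. A pair potential $f(\mathbf r,k)$ has energy per particle
$$\mathcal V[f]=\tfrac12P[f(\cdot,0)]+\frac1N\sum_{j<l}\big(\rho_j,f(\cdot,l-j)\rho_l\big).$$
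In statements about the ground state, these symbols denote expectation values.

We use two observables. The first is $\nu(R)=P[1_{r<R}]$, the mean number of same-layer neighbours within distance $R$; its value in layer $j$ is $\nu_j(R)$. The second is the weight of the structure factor in a set $B$ of wave vectors,
$$\mu(B)=\frac1N\sum_j\sum_{\mathbf q\in B\setminus\{0\}}\langle|\psi_j(\mathbf q)|^2\rangle.$$
A stripe of relative amplitude $\mathcal A$ contributes at least $\mathcal A^2/4$ at its wave vector. Phase separation contributes a finite weight arbitrarily close to $q=0$.

### B. Three tools

*Counting.* Suppose $|f|\le f_*$ with $f_*$ radial and nonincreasing, and put $\|f\|=f_*(0)+\int f_*\,d^2r$. For a subset $S\subset\rho_j$ with $|S|$ points per period, and $0<\varepsilon\le1$, Appendix A shows that
$$(S,|f|\rho_l)\le C\varepsilon^{-2}\|f\|\,\big[|S|/M+\nu_j(\varepsilon)+\nu_l(\varepsilon)\big].\tag{3}$$
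This also bounds the effect of deleting $S$ from a pair sum.

*Universal optimality.* Let $\Lambda$ be the triangular lattice of density $n$. Its spacing is $a=(2/\sqrt3n)^{1/2}\simeq3.81/(k_Fd)$. Every periodic planar configuration of density $n$ satisfies
$$P_j[e^{-tr^2}]\ge P_\Lambda[e^{-tr^2}]\qquad\text{for all }t>0.\tag{4}$$
This was conjectured by Cohn and Kumar [15] and proved in the preprint [16]. Equality for a single $t$ forces the configuration to be congruent to $\Lambda$ [17, Theorem 1].

*Trial states.* A *chain array* has sites $\mathbf R+j\tau\hat{\mathbf x}$ in layer $j$, where $0\le\tau\le1$ and $\mathbf R$ runs over a Bravais lattice of density $n$. For large $\gamma$,
$$E\le\mathcal V[v](\text{array})+C\gamma^{-1/2},\tag{5}$$
with constants depending only on a lower bound for the lattice spacing.

To see this, put each particle in a smooth radial orbital of radius $\gamma^{-1/4}$ around its site. The orbitals are disjoint, so there are no exchange terms, and the kinetic energy is $O(\gamma^{-1/2})$. In the potential energy, terms linear in the displacements average to zero. The second derivatives of $v$ are $O(|\mathbf X|^{-5})$, which is summable uniformly in $N$. Fitting the array into the box requires a vanishing rescaling and changes to $o(M)$ sites. This is harmless at fixed $N$, since $v$ is summable within each plane.

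## III. The chain crystal in $N$ layers

### A. Classical model

The *chain crystal* is the configuration with the same copy of $\Lambda$ in every layer. Write $v^0$ for $v$ at $\theta=0$, and $e_N$ for the energy $\mathcal V[v^0]$ of the chain crystal.

**Theorem 1.** *For all $N$ and $n$, every periodic configuration of density $n$ per layer has $\mathcal V[v^0]\ge e_N$. Equality holds only for the chain crystal.*

*Proof.* The following identities hold for any lattice of periods. By Eq. (2), with $v^0_k=v^0(\cdot,k)$ and $k=l-j\ge1$,
$$(\rho_j,v^0_k\rho_l)=\tfrac12(\rho_j,v^0_k\rho_j)+\tfrac12(\rho_l,v^0_k\rho_l)+Q_{jl},$$
$$Q_{jl}=\pi n\sum_{\mathbf q}q\,e^{-kq}|\psi_j-\psi_l|^2\ge0.$$
Sum over pairs of layers and use $v^0_k(0)=-2/k^3$. With $Q=N^{-1}\sum_{j<l}Q_{jl}$, this gives
$$\mathcal V[v^0]=\mathcal C+Q,\qquad\mathcal C=-\frac2N\sum_{j<l}\frac1{(l-j)^3}+\frac1{2N}\sum_jP_j[w_j].\tag{6}$$
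Here $w_j(r)=\sum_{l=1}^Nv^0(\mathbf r,l-j)$ is the potential of a whole vertical chain, seen from layer $j$.

We now show that $w_j$ is a positive superposition of Gaussians. For any tilt,
$$v=\int_0^\infty g_t\,dt,\qquad g_t=-\frac{(\mathbf e\cdot\nabla)^2e^{-tX^2}}{\sqrt{\pi t}}=2\sqrt{\frac t\pi}\,\big[1-2t(\mathbf e\cdot\mathbf X)^2\big]e^{-tX^2}.\tag{7}$$
Hence $w_j=\int_0^\infty\omega_j(t)e^{-tr^2}dt$, where
$$\omega_j=2\sqrt{t/\pi}\,(S_{j-1}+S_{N-j}),\qquad S_i=\tfrac12+\sum_{k=1}^i(1-2tk^2)e^{-tk^2}.$$
The summands change sign at most once, from positive to negative. Therefore $S_i\ge\min(S_0,S_\infty)$. Poisson summation gives
$$S_\infty=2\pi^{5/2}t^{-3/2}\sum_{p\ge1}p^2e^{-\pi^2p^2/t}>0.$$
Moreover $S_\infty\le S_0=1/2$. Indeed, for $t\ge1/2$ no summand of $S_i$ is positive, while for $t<1/2$ the last expression is below $10^{-6}$. Thus, for all $j$ and $N$,
$$\omega_j(t)\ge\omega(t):=\frac{8\pi^2}t\sum_{p\ge1}p^2e^{-\pi^2p^2/t}>0.\tag{8}$$

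By Eq. (4), $\Lambda$ minimizes each $P_j[w_j]$, uniquely up to congruence. Also, $Q=0$ exactly when all layers coincide. ∎

The weight $\omega$ belongs to the potential of an infinite chain,
$$w(r)=\int_0^\infty\omega(t)e^{-tr^2}dt=16\pi^2\sum_{p\ge1}p^2K_0(2\pi pr).\tag{9}$$
It is positive and decreasing, with $w\asymp r^{-3}$ for $r\le1$ and $w\asymp r^{-1/2}e^{-2\pi r}$ for $r\ge1$. The interlayer attraction is thus used up in forming chains, and what remains is repulsive. A theory without interlayer correlations misses this cancellation.

### B. Tilted dipoles and absence of collapse

**Theorem 2.** *For $\theta<\theta_m$ and every configuration,*
$$\mathcal V[v]\ge\tfrac14\epsilon_\theta P[r^{-3}]-C\epsilon_\theta^{-2},$$
*where $C$ is an absolute constant.*

The energy per particle is therefore bounded below uniformly in $N$, $n$ and $U$. States of bounded energy obey $\nu(r)\le Cr^3$ uniformly in $N$, so the local density cannot run away.

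*Proof.* For one pair of layers and one wave vector, put $z=|\psi_j-\psi_l|$ and $\chi^2=(|\psi_j|^2+|\psi_l|^2)/2$. Then
$$\operatorname{Re}\psi_j\psi_l^*=\chi^2-z^2/2,\qquad|\operatorname{Im}\psi_j\psi_l^*|\le z\chi.$$
Since $\cos^2\theta-\sigma^2\ge1/3$ and $2|\sigma|z\chi\le z^2/12+12\sigma^2\chi^2$,
$$-\operatorname{Re}\big[(\cos\theta-i\sigma)^2\psi_j\psi_l^*\big]\ge-\chi^2\cos^2\theta+\frac{z^2}{12}-11\chi^2\sin^2\theta.\tag{10}$$

The sum over layers is controlled by $q\sum_{k\ge1}e^{-kq}\le e^{-q/2}$:
$$\frac nN\sum_{j<l}\sum_{\mathbf q}2\pi q\,e^{-(l-j)q}\chi^2\le J:=\frac1N\sum_j(\rho_j,h\rho_j).\tag{11}$$
Here $h=\frac12(r^2+\frac14)^{-3/2}$, so that $\hat h=2\pi e^{-q/2}$. It follows that $\mathcal V[v]\ge\frac12\epsilon_\theta P[r^{-3}]-5J$.

Equation (3) and $\nu(\varepsilon)\le\varepsilon^3P[r^{-3}]$ give $J\le C\varepsilon^{-2}+C\varepsilon P[r^{-3}]$. Choose $\varepsilon$ to be a small multiple of $\epsilon_\theta$. ∎

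We also need a sharper form for small tilt. Equation (3) with $\varepsilon=1$, together with $r^{-3}\le C(w+h)$, gives $J+P[r^{-3}]\le C(1+P[w])$. Keeping all terms of Eq. (10) then yields
$$\mathcal V[v]\ge\mathcal C\cos^2\theta+\tfrac16Q-C\theta^2(1+P[w]).\tag{12}$$
For the chain crystal $z=0$, and the same computation gives
$$\mathcal V[v](\text{chain crystal})\le e_N\cos^2\theta+C\theta^2,\qquad|e_N|\le C.\tag{13}$$
The constant in Eq. (12) is absolute. That in Eq. (13) depends only on an upper bound for $n$.

### C. Quantum ground state

The *Bragg circles* are the circles $q=|\mathbf G|$, with $\mathbf G\ne0$ in the reciprocal lattice of $\Lambda$. The smallest has radius $(2\pi/\sqrt3)^{1/2}k_F\simeq1.905\,k_F$. Put
$$\delta=\theta^2+\gamma^{-1/2}.$$

**Theorem 3.** *Let $k_Fd$ lie in a compact subset of $(0,\infty)$. For small $\delta$ and all $N$,*
$$|E-e_N|\le C\delta,\qquad Q\le C\delta.$$
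*At fixed $k_Fd$, for every $\varepsilon>0$ and every compact set $B$ that avoids the Bragg circles,*
$$\mu(B)\le C_{B,\varepsilon}\,\delta^{1-\varepsilon}.\tag{14}$$
*The set $B$ may contain the origin. Finally, as $\delta\to0$, $\nu(r)$ tends to its value for $\Lambda$, uniformly in $N$, whenever $r$ is not a lattice distance.*

*Proof.* Let $\Delta=\mathcal C-e_N$ and $F(t)=P[e^{-tr^2}]-P_\Lambda[e^{-tr^2}]$. Applying Eqs. (4) and (8) layer by layer gives $F\ge0$ and
$$2\Delta\ge\int_0^\infty\omega F\,dt=P[w]-P_\Lambda[w].\tag{15}$$
Drop the kinetic energy and compare Eq. (12) with Eqs. (5) and (13):
$$\Delta\cos^2\theta+Q/6\le C\delta+C\theta^2\Delta.$$
For small $\theta$ the last term can be absorbed, so
$$\Delta+Q\le C\delta,\tag{16}$$
with $C$ depending only on an upper bound for $n$. This proves the first two bounds.

It also gives $\int\omega F\,dt\to0$. Since $P[e^{-tr^2}]$ is monotone in $t$, we get $F(t)\to0$ for every $t>0$. The continuity theorem for Laplace transforms then gives the statement on $\nu$.

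For Eq. (14), let $\mu_\Lambda$ have unit mass at each $\mathbf G\ne0$, and set
$$\Phi(y)=\int e^{-yq^2}(d\mu-d\mu_\Lambda).$$
Poisson summation gives $F(t)=(\pi n/t)\,\Phi(1/4t)$, so $\Phi\ge0$. Keeping the term $p=1$ of Eq. (8) in Eq. (15), we obtain
$$\int_0^\infty e^{-4\pi^2y}\,\Phi(y)\,dy\le C\delta.\tag{17}$$

Let $x_1<x_2<\dots$ be the values of $|\mathbf G|^2$. For an integer $I$ and for $Y\ge1$, define
$$T(x)=\prod_{i=1}^I\big(e^{-x}-e^{-x_i}\big)^2\int_Y^{Y+1}e^{-yx}\,dy\ge0.$$
Expanding the product writes $T$ as a superposition of the functions $e^{-yx}$ with $Y\le y\le Y+1+2I$, with coefficients bounded in terms of $I$. By Eq. (17),
$$\Big|\int T(q^2)\,(d\mu-d\mu_\Lambda)\Big|\le C_I\,e^{4\pi^2Y}\delta.$$
Since $T$ vanishes on the first $I$ circles, $\int T\,d\mu_\Lambda\le C_Ie^{-Yx_{I+1}}$. On $B$, $T$ is at least a positive constant times $e^{-Yx_B}$, where $x_B=\max_Bq^2$. The choice $Y=\ln(1/\delta)/x_{I+1}$ therefore gives
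$$\mu(B)\le C\,\delta^{\,1-(x_B+4\pi^2)/x_{I+1}}.$$
Taking $I$ large proves Eq. (14). ∎

At $d=d_c$, Ref. [6] reports stripe wave vectors up to about $2.83\,N^{-0.49}k_F$. For $N\ge3$ these lie inside the first Bragg circle, as does the collapse mode $q\to0$. At $\theta=0$, the total weight of all modes with $q\le1.9\,k_F$ is $O(U^{-1/2+\varepsilon})$, whatever the spacing and the number of layers.

Equations (9), (15) and (16) also exclude close pairs. For $n\le1$, $r\ge1$ and small $\delta$,
$$\nu(r)\le\frac{P[w]}{w(r)}\le C\sqrt r\,e^{2\pi r}\big(e^{-2\pi a}+\delta\big),\tag{18}$$
with an absolute constant.

## IV. The $N\to\infty$ limit

In this section $N\to\infty$ and $U\to\infty$, in any order, at fixed $\theta$ and $k_Fd$. This is the limit in which Ref. [6] obtains $k_Fd_c\simeq1.47$. We write $\lambda=\ln(1/\theta)$.

**Theorem 4.**

*(a) For every $0<\theta<\theta_m$ there are $R_\theta,p_\theta>0$ such that $\nu(R_\theta)\ge p_\theta$ for all sufficiently small $n$.*

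*(b) There are absolute constants $A\ge1$ and $p_0,\theta_0>0$ such that $\nu(A\lambda)\ge p_0$ whenever $0<\theta<\theta_0$ and $n\lambda^2\le1$.*

Thus the dipoles keep same-layer neighbours at a fixed distance, however dilute the layers are. In case (b), the pair correlation function averaged over $r<A\lambda$ is at least a constant times $(k_Fd\,\lambda)^{-2}$.

To state the resulting boundary, call the stack *self-bound* if $\nu(a/2)\ge p_0$.

**Corollary.** *Restrict $k_Fd$ to a bounded interval and let $\theta>0$ be small enough. The stack is self-bound for $k_Fd\le1.9/(A\lambda)$, and it is not self-bound for $k_Fd\ge12/\lambda$.*

*Proof.* In the first case $a\ge2A\lambda$, and Theorem 4(b) applies. In the second case $\theta^2\le e^{-2\pi a}$. For large $a$, Eq. (18) gives $\nu(a/2)\le C\sqrt a\,e^{-\pi a}<p_0$. In the remaining compact range of $a$, the proof of Theorem 3 gives $\nu(a/2)\to0$ uniformly as $\theta\to0$. ∎

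The mechanism is that a chain tilts less than its dipoles do. It therefore carries a transverse polarization, through which chains attract along $\hat{\mathbf x}$. We compute this gain and then show that well-separated dipoles cannot match it.

### A. Short- and long-range parts

For a length $\ell\ge2$, split Eq. (7) as $v=u+\bar v$, where $\bar v$ contains $t<\ell^{-2}$. Then
$$|\bar v|\le C\ell^{-3},\qquad|\nabla^iu|\le C_i\,|\mathbf X|^{-3-i}e^{-3X^2/4\ell^2}.\tag{19}$$

Each $g_t$ is positive definite in three dimensions. Hence $\mathcal V[\bar v]+\bar v(0)/2$ is a sum of nonnegative terms, one for each in-plane wave vector. The term $\mathbf q=0$ does not depend on the configuration. Direct integration gives
$$\int\bar v(\mathbf r,k)\,d^2r=4\sqrt\pi\,\ell^{-1}e^{-k^2/\ell^2}\cos^2\theta,$$
so this term tends to $2\pi n\cos^2\theta\sum_{p\in\mathbb Z}e^{-\pi^2p^2\ell^2}$ as $N\to\infty$. In that limit,
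$$\mathcal V[\bar v]\ge2\pi n\cos^2\theta-\bar v(0)/2.\tag{20}$$

### B. Arrays of tilted chains

A straight chain of slope $\tau=\tan\alpha$, with $0\le\alpha\le\theta$, has energy $e_{\rm ch}=\zeta(3)\,v(\tau\hat{\mathbf x},1)$ per particle. At scale $t$, two such chains with offset $\mathbf R=(x,y)$ interact through
$$V_t(\mathbf R)=\sum_{k\in\mathbb Z}g_t(\mathbf R+k\tau\hat{\mathbf x},k).$$
Put $\xi=x\cos\alpha$. Poisson summation along the chain gives
$$V_t=-\frac{\cos\alpha}t\sum_{p\in2\pi\cos\alpha\,\mathbb Z}e^{ipx\sin\alpha-p^2/4t}\big[ip\cos(\theta-\alpha)+\sin(\theta-\alpha)\,\partial_\xi\big]^2e^{-t(\xi^2+y^2)}.\tag{21}$$
The term $p=0$ equals $-(\kappa/t)\,\partial_\xi^2e^{-t(\xi^2+y^2)}$, where
$$\kappa=\cos\alpha\,\sin^2(\theta-\alpha).$$

The energy of a chain array tends to
$$2\pi n\cos^2\theta+e_{\rm ch}+\frac12\int_0^\infty dt\sum_{\mathbf R\ne0}V_t(\mathbf R).\tag{22}$$
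To obtain this, first let $N\to\infty$ in the absolutely convergent sum $\mathcal V[u]$, and then let $\ell\to\infty$. In $\mathcal V[\bar v]$ only the term $\mathbf q=0$ survives. The other reciprocal vectors carry factors $e^{-q^2/4t}$ with $t<\ell^{-2}$, and their sum vanishes uniformly in $N$.

Choose a rectangular lattice with spacing $s\ge1$ along $x$ and $s'=1/(ns)\ge s$ along $y$. In the terms $p\ne0$,
$$p^2/4t+t(\xi^2+y^2)\ge|p|\,|\mathbf R|\cos\alpha>4|\mathbf R|,$$
so together they contribute $O(e^{-3s})$.

In the term $p=0$, each site of the row $y=0$ gives $-2\kappa/\xi^2$ after integration over $t$. The other rows are evaluated by Poisson summation in $\xi$. With $s_\xi=s\cos\alpha$, the total contribution to Eq. (22) is
$$-\frac{\pi^2\kappa}{3s_\xi^2}\Big[1-24\sum_{i,j\ge1}i\,e^{-2\pi ijs'/s_\xi}\Big],$$
where $i$ and $j$ are integers. The bracket exceeds $0.95$. Equation (5) therefore gives
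$$E\le2\pi n\cos^2\theta+e_{\rm ch}-\frac{3\kappa}{s^2}+Ce^{-3s}\qquad(s\ge1,\ ns^2\le1).\tag{23}$$

### C. Arbitrary tilt: proof of Theorem 4(a)

Let $-v_*<0$ be the minimum of $v(\mathbf r,1)$. At fixed polar angle $\alpha$ of $(\mathbf r,1)$, the best direction lies in the $x$-$z$ plane, where
$$v=\cos^3\alpha\,[1-3\cos^2(\theta-\alpha)].$$
Angles $\alpha>\theta$ are worse than $\alpha=\theta$, and the derivative at $\alpha=\theta$ is positive. The minimizer thus has $\alpha<\theta$. For this slope, $\kappa>0$ and $e_{\rm ch}=-\zeta(3)v_*$. Fixing a large $s$ in Eq. (23) gives
$$E\le e_{\rm ch}-c_\theta\tag{24}$$
for some $c_\theta>0$ and all small $n$.

For a lower bound, use $\mathcal V[\bar v]\ge-C\ell^{-3}$. Within a layer, $v\ge0$ and Eq. (19) allow us to replace $u$ by the lower bound $-C\ell^{-3}e^{-r^2/2\ell^2}$. Now delete every dipole that has a same-layer neighbour within $\ell^2$. By Eq. (3), this changes the remaining short-range energy by at most $C_\ell\,\nu(\ell^2)$.

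A retained dipole has at most one partner within lateral distance $\ell^2/2$ in the layer $k$ steps above. By homogeneity of $v$, this partner contributes at least $-v_*k^{-3}-C\ell^{-3}$. We use this for $k\le\ell$, and the bound $-Ck^{-3}$ for $k>\ell$. All other pairs contribute $O(e^{-\ell^2/8})$ per particle. Hence
$$E\ge e_{\rm ch}-C\ell^{-2}-C_\ell\,\nu(\ell^2).$$
Choose $\ell$ so that $C\ell^{-2}\le c_\theta/2$, and compare with Eq. (24). ∎

### D. Small tilt: proof of Theorem 4(b)

Set $\tau=\theta/2$, $r_1=\lambda/4\pi$ and $\ell=\Gamma\lambda$. The number $\Gamma\ge1$ will be fixed at the end. Constants $C$ do not depend on it, and $\theta$ is taken small in terms of it.

Since $\kappa\ge\theta^2/5$, Eq. (23) with $s=\lambda$ gives
$$E\le2\pi n\cos^2\theta+e_{\rm ch}-\frac{\theta^2}{2\lambda^2}.\tag{25}$$
Since $a>\lambda$, Eqs. (9), (15) and (16) give
$$Q+P[w]\le C\theta^2,\qquad\nu(r_1)+P[r^{-3}1_{r<r_1}]\le C\sqrt\lambda\,\theta^{3/2}.\tag{26}$$

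*Long-range part.* Equation (21) at $\mathbf R=0$ gives
$$\tfrac12\sum_{k\in\mathbb Z}\bar v(k\tau\hat{\mathbf x},k)=\kappa\ell^{-2}+O(e^{-\ell^2}).$$
Equation (20) thus becomes
$$\mathcal V[\bar v]\ge2\pi n\cos^2\theta+\sum_{k\ge1}\bar v(k\tau\hat{\mathbf x},k)-C\theta^2\ell^{-2}.\tag{27}$$

*Expansion of the short-range part.* Shift layer $j$ by $-j\tau\hat{\mathbf x}$. In the new coordinates the pair potential is $u(\mathbf r+k\theta\hat{\mathbf x}/2,k)$. Taylor's theorem in $\theta$, at fixed $\ell$, writes it exactly as
$$u_0+\theta u_1+\theta^2u_2.$$
All three kernels obey the derivative bounds in Eq. (19), with Gaussian factor $e^{-X^2/2\ell^2}$.

By reflection symmetry, $u_1$ is odd in $\mathbf r$ and vanishes for $k=0$. For the full potential, the first-order term is $\frac k2\partial_xv^0-6xk/|\mathbf X|^5$. Its in-plane gradient vanishes at $\mathbf r=0$, because $v^0=-2k^{-3}+6r^2k^{-5}+O(r^4)$. This is the reason for choosing $\tau=\theta/2$. The corresponding gradient for $\bar v$ is $O(\ell^{-4})$ by Eq. (7). Therefore
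$$|\nabla_{\mathbf r}u_1(0,k)|\le C\min(\ell^{-4},k^{-4}).\tag{28}$$

*Zeroth order.* For $k\ge1$,
$$\hat u_0(\mathbf q,k)=2\sqrt\pi\int_{\ell^{-2}}^\infty t^{-1/2}(1-2tk^2)e^{-tk^2-q^2/4t}\,dt.$$
The integrand changes sign once, from positive to negative, and its integral from $0$ is $-2\pi qe^{-kq}\le0$. Hence $\hat u_0\le0$. The argument leading to Eqs. (6) and (8) then applies to $u_0$ and gives
$$\mathcal V[u_0]\ge\sum_{k\ge1}u_0(0,k).\tag{29}$$

*Matching the layers.* Below, brackets denote the expectation of a sum over matched dipoles, divided by $NM$. By Appendix B and Eq. (26), all but a fraction $C\theta^2$ of the dipoles can be matched to the next layer, with mean square offset at most $C\theta^2$. The shift by $\tau$ preserves this bound.

Composing $k$ such matchings pairs a point $\mathbf x$ of layer $j$ with a point $\mathbf x+\mathbf b_{\mathbf x}$ of layer $j+k$. It misses a fraction at most $Ck\theta^2$, and
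$$\langle b^2\rangle\le Ck^2\theta^2.\tag{30}$$
For this pair of layers, discard the unmatched dipoles, the pairs with $b>1$, and the pairs in which $\mathbf x$ has a same-layer neighbour within $r_1$. The discarded fraction is at most $C(k^2\theta^2+\sqrt\lambda\,\theta^{3/2})$.

For $i=1,2$ we have $\|u_i(\cdot,k)\|\le Ck^{-1}e^{-k^2/2\ell^2}$. By Eq. (3), discarding therefore changes $\mathcal V[u_1]$ and $\mathcal V[u_2]$ by at most $\theta^{5/4}$, after summation over $k$.

The retained points of layer $j$ are at least $r_1$ apart. For these points define
$$Z(\mathbf x)=\sum_{\mathbf x'\ne\mathbf x}e^{-|\mathbf x-\mathbf x'|^2/4\ell^2}.$$
Then $Z\le C\Gamma^2$. If $\mathbf x$ has no neighbour within $A\lambda$, this improves to $Z\le C\Gamma^2e^{-A^2/8\Gamma^2}$. Hence
$$\langle Z^2\rangle^{1/2}\le C\eta,\qquad\eta:=\Gamma^2\big[\nu(A\lambda)+e^{-A^2/4\Gamma^2}\big]^{1/2}.\tag{31}$$

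*First order.* Since $u_1$ is odd, $\sum_{\mathbf x,\mathbf x'}u_1(\mathbf x-\mathbf x',k)=0$. The retained pair sum is therefore the sum over $\mathbf x$ of
$$u_1(\mathbf b_{\mathbf x},k)+\sum_{\mathbf x'\ne\mathbf x}\big[u_1(\mathbf x+\mathbf b_{\mathbf x}-\mathbf x',k)-u_1(\mathbf x-\mathbf x',k)\big].$$
By Eq. (28) and the derivative bounds, the modulus of this expression is at most
$$C\big[b\min(\ell^{-4},k^{-4})+b^2k^{-5}+bZ\,(r_1+k)^{-4}\big].$$
Apply the Cauchy-Schwarz inequality with Eqs. (30) and (31), and sum over $k$:
$$|\mathcal V[u_1]|\le C\theta\,(\ell^{-2}+\eta\lambda^{-2})+C\theta^{5/4}.\tag{32}$$

*Second order.* A matched pair contributes $u_2(0,k)+O(bk^{-4})$. The other retained points contribute $O\big(Z(r_1+k)^{-3}\big)$.

The intralayer term is at most $CP[r^{-3}]\le C\lambda^{-3}$ in modulus. Indeed, pairs closer than $r_1$ are covered by Eq. (26). For the other pairs, Eq. (3) lets us delete the dipoles that have a neighbour within $r_1$, and the remaining set gives $O(r_1^{-3})$. Thus
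$$\mathcal V[u_2]\ge\sum_{k\ge1}u_2(0,k)-C(\theta+\eta\lambda^{-2}+\lambda^{-3}).\tag{33}$$

*Conclusion.* Combine Eqs. (27), (29), (32) and (33). Since $u_1(0,k)=0$, the single-chain terms add up to $e_{\rm ch}$, and
$$E\ge2\pi n\cos^2\theta+e_{\rm ch}-C\,\frac{\theta^2}{\lambda^2}\big(\Gamma^{-2}+\eta+\lambda^{-1}\big).$$
Comparison with Eq. (25) gives $C(\Gamma^{-2}+\eta+\lambda^{-1})\ge1/2$. Fix $\Gamma$ large and take $\theta$ small. Then $\eta\ge1/(4C)$. Finally, choose $A$ so large that the exponential in Eq. (31) supplies at most half of this lower bound on $\eta^2$. What remains is $\nu(A\lambda)\ge p_0>0$. ∎

## V. Concluding remarks

We have determined the strong-coupling limit of perpendicular dipoles for every number of layers and every spacing. It is the chain crystal, and long-wavelength stripes and phase separation have vanishing weight in this limit. Below the magic angle there is no runaway collapse at any coupling. In a thick stack at strong coupling, the attraction-driven instability requires a nonzero tilt and sets in at $k_Fd_c\asymp1/\ln(1/\theta)$. The proofs apply equally to bosons. Theorems 2 and 4(a) do not use universal optimality.

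The constants have not been optimized, and the coupling required in Theorem 3 grows rapidly as $k_Fd$ decreases. The stripes of Ref. [6] may therefore still occur at intermediate $U$. They may also occur for $\theta>\theta_m$ in layers of finite width. At finite $U$, fluctuations can make even vertical chains attract [11,14]; Eq. (18) confines the resulting self-binding to $k_Fd=O(1/\ln\gamma)$.

Our bounds establish local crystalline order in the quantum ground state, but not long-range order. They also leave open whether the self-bound dipoles form sheets, finite bundles or macroscopic domains.

## Appendix A: Counting estimate

Tile the box with squares of side between $\varepsilon/3$ and $\varepsilon/2$. Points in one square are closer than $\varepsilon$. The occupation numbers $n_c$ of layer $j$, or of any subset of it, therefore satisfy $\sum_cn_c(n_c-1)\le M\nu_j(\varepsilon)$.

Let $n_c$ refer to $S$ and $n'_{c'}$ to $\rho_l$. For nonnegative integers,
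$$n_cn'_{c'}\le n_c+n_c(n_c-1)+n'_{c'}(n'_{c'}-1).$$
Multiply by the supremum of $|f|$ over the separations between squares $c$ and $c'$. The sum of this supremum over either square is at most $C\varepsilon^{-2}\|f\|$. Summing over both squares gives Eq. (3).

## Appendix B: Matching of adjacent layers

We show that there are an absolute constant $K$ and a partial one-to-one matching of layers $j$ and $j+1$, with lateral offsets $\mathbf b$, such that
$$\frac1M\Big[\#\text{unmatched}+\sum b^2\Big]\le C\big[Q_{j,j+1}+\nu_j(K)+\nu_{j+1}(K)\big].\tag{B1}$$

The quantity $2Q_{j,j+1}$ is the squared norm of the signed measure $\rho_j-\rho_{j+1}$ for the positive definite kernel
$$\phi(r)=-v^0(\mathbf r,1)=\frac{2-r^2}{(1+r^2)^{5/2}}.$$
Delete every dipole with a same-layer neighbour within $K$. By Eq. (3), the deleted sets have squared norm at most $C[\nu_j(K)+\nu_{j+1}(K)]$. By the triangle inequality, the value $Q'$ of $Q_{j,j+1}$ for the remaining points is bounded by the right side of Eq. (B1).

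Pair two remaining points in different layers if their lateral distance is below $K/4$. Each point has at most one such partner. Call each pair, and each unpaired point, a unit. Give a pair the size $z=\min(b,1)$ and a single point the size $z=1$.

Since $\phi(0)=2$ and $\phi(0)-\phi(b)\ge\min(b^2,1)$, each unit contributes at least $2z^2$ to $2MQ'$. Points in different units are at least $K/4$ apart, and $\phi$ and its first two derivatives are $O(r^{-3})$. The cross term between two units is thus at most $Czz'$ times the sum of $r^{-3}$ over their pairs of points.

Each layer is now $K$-separated, so these coefficients sum to $O(K^{-3})$ for each unit. Using $2zz'\le z^2+z'^2$, we find
$$2MQ'\ge(2-CK^{-3})\sum z^2\ge\sum z^2$$
for a large fixed $K$. Keeping the pairs with $b\le1$ as the matching proves Eq. (B1).
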